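\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\AB}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{The Fundamental Theorem about Arveson Systems\\in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Arveson system comes from an $E_0$-semigroup. Geometrically, this says that a translation covariant continuous tensor product over bounded intervals extends to the half-line. We study the same extension problem for boxes in $\R^d$. The theorem fails for every $d\ge2$. For $d\ge4$ a system extends if and only if it has a unit, and four is the least dimension in which this is true. The obstruction is an exponent, the order, which measures how nearly a system has a unit. Up to one endpoint, the order also decides which ordinary Arveson systems $E$ are absorbed by another one, $E\otimes S\cong S$. Those of order above $1/2$ are absorbed, and those of order below $1/2$ are not.
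\end{abstract}

\section{Introduction}

A \hl{box} in $\R^d$ is a product of $d$ intervals $[a_j,b_j)$. A \hl{cut} of a box $B$ is its decomposition into two boxes $B',B''$ by a hyperplane perpendicular to one of the axes. A \hl{$d$-dimensional Arveson system} is a $*$-algebra $\cA$, which is the union of unital subalgebras $\cA(B)$ indexed by the bounded boxes, together with an action $\tau$ of $\R^d$ by automorphisms, such that:
\begin{itemize}
\item[(a)] Every $\cA(B)$ is a type I factor with separable predual, and $\cA(B)=\cA(B')\,\bar\otimes\,\cA(B'')$ for every cut.
\item[(b)] We have $\tau_x\cA(B)=\cA(B+x)$. For $a\in\cA(B)$, the function $x\mapsto\tau_x(a)$ is $\sigma$-weakly Borel as long as $B+x$ stays in a fixed bounded box.
\end{itemize}
A \hl{unit} is a $\tau$-invariant state that is normal and pure on every $\cA(B)$. The system is \hl{spatial} if it has a unit, and of \hl{type III} otherwise. An ordinary Arveson system $(E_t)_{t>0}$ in the sense of \cite{Arv89} gives a one-dimensional system $\cA([s,t))=\sB(E_{t-s})$, and each of its normalized units gives a unit in our sense.

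Put $O=\R_+^d$. A \hl{dilation} of $\cA$ extends the family $\cA(B)$, $B\subset O$, to all boxes in $O$, bounded or not, so that (a) remains true. It also extends the $\tau_x$, $x\in O$, to a $d$-parameter $E_0$-semigroup $\vt$ on $\cA(O)=\sB(K)$ with $\vt_x\cA(B)=\cA(B+x)$.\footnote{$E_0$-semigroups are normal, unital and $\sigma$-weakly continuous. Measurability along each axis suffices. Indeed, the predual semigroup is then strongly continuous on $(0,\infty)$ by \cite[Section 10.2]{HP57}, and also at $0$, because it consists of surjections.} All the algebras can be recovered from the ranges $\vt_x(\sB(K))$ by forming relative commutants and intersections. So, to have a dilation means to come from an $E_0$-semigroup. In Tsirelson's terminology \cite[Section 1]{Tsi03}, it means passing from a local continuous product to a global one.

The \emph{fundamental theorem} says that every ordinary Arveson system has a dilation. It is due to Arveson \cite{Arv90}. Liebscher \cite{Lie09} gave a second proof, and Skeide \cite{Ske06} and Arveson \cite{Arv06} found short ones. It has been extended to Hilbert modules by Skeide (see \cite{Ske16}) and to product systems over cones by Murugan and Sundar \cite{MS18}. The latter result does not apply to our problem. The product system of $\vt$ over the cone $O$ has as its fibre at $x$ the Hilbert space of $O\setminus(O+x)$. For $d\ge2$ this region is unbounded, so its Hilbert space is among the things that have to be constructed. Continuous tensor products over general regions go back to Araki and Woods \cite{AW66}, but we know of no earlier treatment of their dilations for $d\ge2$.

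The answer depends on one number. For unit vectors put $\Delta(x,y)=(1-|\AB{x,y}|^2)^{1/2}$. Let a one-dimensional system be given, and write $\cA([0,t))=\sB(E_t)$. The products $E_s\otimes E_t\to E_{s+t}$ are then determined up to phases. An \hl{approximate unit of order $\beta>0$} is a family of unit vectors $v_t\in E_t$ such that
\begin{equation}\label{order}
\Delta(v_{s+t},v_sv_t)^2~\le~C(s+t)^\beta
\end{equation}
for all small $s,t$. The \hl{order} of the system is the supremum of the possible $\beta$, and $0$ if there is none. Spatial systems have order $\infty$. The \hl{columns} of a $d$-dimensional system are the one-dimensional systems $I\mapsto\cA(I\times Q)$, where $Q$ is a cube in $\R^{d-1}$. We prove the following.
\begin{itemize}
\item If $\cA$ has a dilation, then its columns have order at least $(d-1)/2$ (Theorem \ref{orderthm}).
\item \emph{For $d\ge4$, a system has a dilation if and only if it is spatial} (Theorem \ref{mainthm}).
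\item For every $d\ge2$ there are systems without a dilation. For $d=2,3$ there are type III systems with a dilation, and the bound $(d-1)/2$ is sharp (Theorem \ref{exthm}).
\end{itemize}

The method also answers a question about ordinary Arveson systems. Their isomorphism classes form a commutative semigroup under the tensor product. We say that $E$ is \hl{absorbed} if $E\otimes S\cong S$ for some Arveson system $S$. This means that $E$ is trivial in the Grothendieck group of that semigroup. A spatial system is absorbed by its infinite tensor power. For arbitrary $E$ we prove:
\begin{itemize}
\item \emph{$E$ is absorbed if its order exceeds $1/2$, and is not absorbed if its order is less than $1/2$} (Theorem \ref{absthm}). Both cases occur in type III.
\end{itemize}

\section{The idea}

The construction in \cite{Ske06} divides the half-line into unit intervals, fills almost all of them with one fixed vector, and takes a direct integral over the position of the grid. This position is a global variable. It does no harm, because the half-line is never cut into two unbounded pieces.

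For $d\ge2$ the situation changes. The slabs $[0,t)\times\R_+^{d-1}$ of a dilation are unbounded and form a product system in $t$, so they cannot share a global variable. Translations within a slab respect its product structure. We shall see that for small $t$ all normal states look like a single pure state on the slab. The squared displacement of this state under a translation is nearly additive in $t$, while the displacement is subadditive in the length of the translation. Hence the state hardly notices translations of length up to about $t^{-1/2}$. On a block of this size it is close to a tensor power of one vector $v_t$, with about $t^{-(d-1)/2}$ factors. An error that stays bounded for so many factors is of size $t^{(d-1)/2}$ for one factor, and this is \eqref{order}. Finally, an approximate unit of order greater than $1$ can be corrected to a true unit. This is where $d\ge4$ enters.

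\begin{rem}
Several ingredients are borrowed. Lemma \ref{germ} is a continuity property of a kind familiar from \cite{Lie09,Tsi03}. The use of the Schmidt decomposition in Lemma \ref{halve} is close to the analysis of the product test in \cite{HM13,SW22}. Lemma \ref{sew} is a version of the sewing lemma \cite{FLP06}, with the gain from orthogonality known from \cite{Le20}. The slow interpolation in Section \ref{absSEC} is in the spirit of the embezzling states of \cite{vDH03}. Our examples are $d$-dimensional versions of Tsirelson's off-white noises \cite{Tsi03} (see also \cite{IS08}). The logarithmic cutoff used for $d=3$ is the usual one in arguments of Mermin--Wagner type \cite{MW66}.
\end{rem}

\section{Germs}

Inner products are linear in the second argument. For normal states put $\Delta(\vp,\psi)=\frac12\|\vp-\psi\|$. We identify a unit vector $x$ with its state and denote its projection by $P_x$. The two meanings of $\Delta$ then agree, and $\Delta(x,y)=\|P_x-P_y\|$. We shall use freely that
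\[
\Delta(x\otimes x',y\otimes y')^2\le\Delta(x,y)^2+\Delta(x',y')^2,
\qquad
\Delta(\vp,x)^2\le1-\vp(P_x).
\]
We also use that a state on a tensor product is close to the product of its two marginals whenever one of them is close to a pure state. None of these estimates depends on the Hilbert spaces.

By a \hl{line} we mean an $E_0$-semigroup $\vt$ on $\sB(K)$ together with type I subfactors $M(I)$, indexed by the bounded intervals in $\R_+$, that satisfy (a) and $\vt_tM(I)=M(I+t)$. We write $M_t=M([0,t))=\sB(S_t)$. By the fundamental theorem, every ordinary Arveson system gives a line.

\begin{lem}\label{germ}
For every line there are unit vectors $\Omega_t\in S_t$ with the following properties. Every normal state $\vp$ on $M_1$ satisfies $\vp(P_{\Omega_t})\to1$ as $t\to0$, and $\Delta(\Omega_{s+t},\Omega_s\Omega_t)\to0$ as $s+t\to0$.
\end{lem}

\begin{proof}
Let $F_I\in M(I)\,\bar\otimes\,M(I)$ be the flip. The $E_0$-semigroup $\vt\otimes\vt$ moves $F_I$ to $F_{I+t}$. Therefore
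\[
F_{[0,t)}F_{[1,1+t)}~=~F_{[0,1)}F_{[t,1+t)}~\longrightarrow~1
\]
$\sigma$-weakly. Let $\vp,\psi$ be normal states on $M_1$, with densities $\vp_t,\psi_t$ on $M_t$. Evaluate the last display on the states $\vp\otimes\vp$ and $\psi\otimes\psi$ of the two copies of $M_2=M_1\,\bar\otimes\,M_1$. This gives $\tr(\vp_t\psi_t)^2\to1$, so $\tr(\vp_t\psi_t)\to1$.

Fix a normal state $\psi$ on $\sB(K)$. Taking $\vp=\psi$, we see that the largest eigenvalue of $\psi_t$ tends to $1$. Let $\Omega_t$ be a corresponding eigenvector. Then $\vp(P_{\Omega_t})\to1$ for every $\vp$. Since $\|\psi\circ\vt_s-\psi\|\to0$, the values of $\psi$ on $P_{\Omega_s}\vt_s(P_{\Omega_t})$ and on $P_{\Omega_{s+t}}$ both tend to $1$. This proves the second assertion.
\end{proof}

We call $\Omega_t$ the \hl{germ} of the line and denote its state by $\omega_t$.

\section{Copies}

For a normal state $\rho$ on $\sB(H^{\otimes n})$ put
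\[
b(\rho)~=~\inf_v\rho(1-P_v^{\otimes n}),
\]
where $v$ runs through the unit vectors of $H$. We regard $\rho^{\otimes L}$ as a state on $\sB((H^{\otimes L})^{\otimes n})$. So $b(\rho^{\otimes L})$ is an infimum over all unit vectors of $H^{\otimes L}$.

\begin{lem}\label{halve}
Let $L$ be a power of $2$ and suppose that $b(\rho^{\otimes L})<1/25$. Then $b(\rho)<1/2$ and
\[
(1-2b(\rho))^L~\ge~1-2b(\rho^{\otimes L}).
\]
\end{lem}

\begin{proof}
By induction it suffices to treat $L=2$. Let $(\rho\otimes\rho)(P_V^{\otimes n})=1-\ve$ with $\ve<1/25$. By the Schmidt decomposition, $V=\sqrt\lambda\,x\otimes y+V'$, where $V'\in x^\perp\otimes y^\perp$ and $\sqrt\lambda$ is the largest coefficient. Put $Q=P_x^{\otimes n}$ and $Q'=P_y^{\otimes n}$. Expanding $V^{\otimes n}$, we find
\[
P_V^{\otimes n}~\le~Q\otimes Q'+(1-Q)\otimes(1-Q').
\]
With $p=\rho(1-Q)$ and $q=\rho(1-Q')$ this gives $(1-2p)(1-2q)\ge1-2\ve$.

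It remains to see that the two factors are positive. The first marginal of $V^{\otimes n}$ lies within $\sqrt\ve$ of $\rho$, and its largest eigenvalue is $\lambda^n$, with eigenprojection $Q$. Since $\rho$ has an eigenvalue at least $1-\ve$, we get $\lambda^n\ge1-\ve-\sqrt\ve$. Hence $\rho(Q)\ge1-\ve-2\sqrt\ve>1/2$. So $p<1/2$, and then $q<1/2$. As $b(\rho)\le\min(p,q)$, the lemma follows.
\end{proof}

A \hl{shift} of a line $M$ is a compatible family of normal unital endomorphisms $\sigma$ of the $M(I)$ that commutes with $\vt$ and satisfies $M(I)=N(I)\,\bar\otimes\,\sigma(M(I))$ for a line $N$. Write $N_t=\sB(H_t)$. For $w\in H_t$ we read $P_w^{\otimes m}$ as $P_w\,\sigma(P_w)\cdots\sigma^{m-1}(P_w)\in M_t$.

From now on we fix $0<\kappa<1/2$, and denote by $m(t)$ the largest power of $2$ not exceeding $t^{-\kappa}$.

\begin{prop}\label{copies}
For every line with a shift there are unit vectors $w_t\in H_t$ such that $\omega_t(P_{w_t}^{\otimes m(t)})\to1$ as $t\to0$.
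\end{prop}

\begin{proof}
Abbreviate $P_t=P_{\Omega_t}$ and put
\[
a(t,m)=\omega_t(1-\sigma^m(P_t)),\qquad
b(t,m)=\inf_w\omega_t(1-P_w^{\otimes m}),\qquad
c=\max(4a,b).
\]
Apply Lemma \ref{germ} to states of the form $\psi\circ\sigma$, and also to the line $N$. This shows that $c(t,1)\to0$. We now examine what happens when $m$ is doubled and when $t$ is halved.

Let $R\in M_t$ be a projection. Since $\sigma^m(P_tRP_t)=\omega_t(R)\sigma^m(P_t)$, we have
\[
\|\sigma^m(R)\Omega_t\|
~\le~\|\sigma^m(R)\sigma^m(P_t)\Omega_t\|+\sqrt{a(t,m)}
~\le~\sqrt{\omega_t(R)}+\sqrt{a(t,m)}.
\]
For $R=1-\sigma^m(P_t)$ this gives $a(t,2m)\le4a(t,m)$. For $R=1-P_w^{\otimes m}$ we have $1-P_w^{\otimes2m}\le R+\sigma^m(R)$. Hence $b(t,2m)\le b+(\sqrt b+\sqrt a)^2\le\frac{13}4c$, with $a,b,c$ evaluated at $(t,m)$. Altogether,
\begin{equation}\label{double}
c(t,2m)~\le~4\,c(t,m).
\end{equation}

Put $\eta(t)=\Delta(\Omega_{2t},\Omega_t\Omega_t)$, which tends to $0$. Replacing $\Omega_{2t}$ by $\Omega_t\Omega_t$, both in the state and in the projection, we obtain
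\[
(1-a(t,m))^2~\ge~1-a(2t,m)-2\eta(t).
\]
If $\rho$ is the restriction of $\omega_t$ to the first $m$ copies of $N_t$, then likewise $b(\rho\otimes\rho)\le b(2t,m)+\eta(t)$. Together with Lemma \ref{halve}, these estimates give
\begin{equation}\label{half}
c(t,m)~\le~\frac{x}{1+\sqrt{1-2x}}
\qquad\text{whenever}\quad x:=c(2t,m)+8\eta(t)<\tfrac1{25}.
\end{equation}
Note that $\eta$ does not depend on $m$.

Choose positive integers with $\kappa<p/q<1/2$, and choose $\theta\in(\frac12,1)$ with $4^p\theta^q<1$. Let $\ve>0$ be so small that the fraction in \eqref{half} is at most $\theta x$ for $x\le2\ve<1/25$. Choose $t_0$ such that $c(t,1)\le\ve$ for $t\le t_0$, and such that $\eta_0=\sup_{t\le t_0}\eta(t)$ satisfies
\[
\theta(\ve+8\eta_0)\le\ve,\qquad4^p(\theta^q\ve+8q\eta_0)\le\ve.
\]
Suppose that $t\le t_0$ and $c(t,m)\le\ve$. By the first inequality we may apply \eqref{half} $q$ times. By the second one and \eqref{double}, we then get $c(2^{-q}t,2^pm)\le\ve$.

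Every $t\le t_0$ has the form $2^{-qk}t'$ with $2^{-q}t_0<t'\le t_0$. By induction, $c(t,2^{pk})\le\ve$. For small $t$ we have $2^{pk}\ge2^{-p}(t_0/t)^{p/q}\ge m(t)$. Since $b$ increases with $m$, it follows that $b(t,m(t))\le\ve$.
\end{proof}

Now let $\cA$ have a dilation, put $D=d-1\ge1$, and fix $h>0$. The slabs $M(I)=\cA(I\times\R_+^D)$ form a line, whose germ $\omega_t$ does not depend on $h$. The translations by $h$ along the $D$ remaining axes are shifts of this line. Write $\cA([0,t)\times[0,h)^D)=\sB(E^h_t)$.

\begin{prop}\label{grid}
There are unit vectors $v^h_t\in E^h_t$ such that $\omega_t\bigl(P_{v^h_t}^{\otimes m(t)^D}\bigr)\to1$. Here the tensor factors belong to the cubes of side $h$ that tile $[0,m(t)h)^D$.
\end{prop}

\begin{proof}
We suppress the interval $[0,t)$ and the index $t$. We write $\approx$ for states whose distance tends to $0$ with $t$. The region $R_j=[0,mh)^j\times\R_+^{D-j}$ is tiled by $L=m^j$ translates of $Z_j=[0,h)^j\times\R_+^{D-j}$. We show by induction that $\omega|_{R_j}\approx w_j^{\otimes L}$ for some pure state $w_j$ on $Z_j$. For $j=0$ we take $w_0=\omega$. The case $j=D$ is the assertion.

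Let $C=\{x\in\R_+^D:x_{j+1}<mh\}$, so that $R_{j+1}=R_j\cap C$. By Proposition \ref{copies}, $\omega|_C\approx W^{\otimes m}$ for a pure state $W$ on the slice $\{x_{j+1}<h\}$. Since $\omega|_{R_j}$ is nearly pure, $\omega$ nearly factorizes between $R_j$ and its complement. In particular,
\[
\omega|_C~\approx~\omega|_{R_{j+1}}\otimes\omega|_{C\setminus R_j}.
\]
The left-hand side is nearly pure. So the largest eigenvalue of $\omega|_{R_{j+1}}$ tends to $1$.

Now $\omega|_{R_{j+1}}$ is close to the $m$-th tensor power of a restriction of $W$. If $V$ is a top eigenvector of this restriction, it follows that $\omega|_{R_{j+1}}\approx V^{\otimes m}$. On the other hand, $\omega|_{R_{j+1}}\approx\rho^{\otimes L}$, where $\rho$ is the restriction of $w_j$ to $Z_j\cap C$.

Let $H$ be the Hilbert space of $Z_{j+1}$. Then $\rho$ is a state on $\sB(H^{\otimes m})$ and $V\in H^{\otimes L}$. We have just shown that $b(\rho^{\otimes L})\to0$. By Lemma \ref{halve}, $(1-b(\rho))^L\to1$. Hence $\rho^{\otimes L}\approx w_{j+1}^{\otimes mL}$ for a suitable unit vector $w_{j+1}\in H$.
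\end{proof}

Let $s+t\to0$ and put $n=m(s+t)^D$. The function $m$ is decreasing, and $\omega_{s+t}$ is close to $\omega_s\otimes\omega_t$. So the values of $\omega_{s+t}$ on the $n$-th tensor powers of $P_{v^h_{s+t}}$ and of $P_{v^h_sv^h_t}$ both tend to $1$. It follows that $|\AB{v^h_{s+t},v^h_sv^h_t}|^{2n}\to1$. Therefore
\begin{equation}\label{defect}
\Delta(v^h_{s+t},v^h_sv^h_t)^2~=~O(1/n)~=~O\bigl((s+t)^{\kappa D}\bigr).
\end{equation}

An isomorphism $S\cong E\otimes S$ of ordinary Arveson systems defines a shift of the line of $S$, with $H_t=E_t$. In this case the same computation applies to the vectors of Proposition \ref{copies}, with $D=1$. As $\kappa<1/2$ was arbitrary, we have proved:

\begin{thm}\label{orderthm}
The columns of a $d$-dimensional Arveson system with a dilation have order at least $(d-1)/2$. Every absorbed Arveson system has order at least $1/2$.
\end{thm}

\section{Units}

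\begin{lem}\label{sew}
Let $v$ be an approximate unit of order $\beta>1$. Then there are unit vectors $u_t\in E_t$ $(t>0)$ such that $\Delta(u_{s+t},u_su_t)=0$ and $\Delta(u_t,v_t)^2=O(t^\beta)$.
\end{lem}

\begin{proof}
For a partition $\pi$ of $[0,t)$ into intervals, let $v_\pi$ be the ordered product of the $v_{|I|}$, $I\in\pi$. We claim that for small $t$
\[
\Delta(v_\pi,v_t)\le C_1t^{\beta/2},\qquad\text{where}\quad C_1=2\sqrt C\big/\bigl(1-2^{(1-\beta)/2}\bigr).
\]
Use induction on the number of intervals. The interval containing $t/2$ separates two partitions, possibly empty, each of length at most $t/2$. The induction hypothesis and two applications of \eqref{order} give
\[
\Delta(v_\pi,v_t)~\le~\sqrt2\,C_1(t/2)^{\beta/2}+2\sqrt C\,t^{\beta/2}~=~C_1t^{\beta/2}.
\]

Now let $t$ be arbitrary. If $\pi'$ refines a sufficiently fine partition $\pi$, then $\Delta(v_\pi,v_{\pi'})^2\le C_1^2\sum_{I\in\pi}|I|^\beta$. This tends to $0$ with the mesh of $\pi$. So the $P_{v_\pi}$ converge in norm to a rank-one projection $P_{u_t}$, and the $u_t$ have the required properties.
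\end{proof}

Suppose that $d\ge4$ and that $\cA$ has a dilation. Choose $\kappa<1/2$ with $\beta=\kappa D>1$. By \eqref{defect} and Lemma \ref{sew}, every $h$ gives us a multiplicative family of pure states $u^h_t$.

We compare $h$ with $h/2$. Apply Proposition \ref{grid} for both values and restrict to the block $[0,m(t)h/2)^D$. As in \eqref{defect}, we find
\[
\Delta\bigl(v^h_t,(v^{h/2}_t)^{\otimes2^D}\bigr)^2=O(t^\beta).
\]
The same estimate then holds with $u$ in place of $v$. By multiplicativity, the squared distance at $t$ is at most $n$ times the squared distance at $t/n$. Letting $n\to\infty$, we get $u^h_t=(u^{h/2}_t)^{\otimes2^D}$ as states.

Let $u$ be the state on $\cA$ obtained as the tensor product of translates of $u^h$ over the cubes of the lattice $h\Z^D$. It is normal on every $\cA(B)$, and it is the same for all $h=2^{-k}$. So it is invariant under all translations along the first axis and under dyadic translations along the others. By the continuity of $\vt$, it is invariant under all translations.

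It remains to show that $u$ is pure on $\cA(I\times Q)$ for every bounded box $Q$. (Compare the factorization of units in \cite{Arv89a}.) For every $n$, the density $\rho$ of $u$ on this algebra is an $n$-th tensor power, as we see by dividing $I$ into $n$ equal parts. Suppose that $\rho$ is not pure, and let $\lambda>0$ be its second largest eigenvalue, counted with multiplicity. In the $n$-th tensor power of a mixed state, this eigenvalue has multiplicity at least $n$. So $n\lambda\le1$ for all $n$, which is impossible. Hence $u$ is a unit.

Conversely, let $u$ be a unit of a system of any dimension. Its GNS space is separable. The translations are implemented on it by a measurable, hence continuous, unitary group. For an unbounded box $B$, let $\cA(B)$ be the von Neumann algebra generated by the bounded boxes in $B$. Since $u$ is pure on bounded boxes, it is a product state for every cut. Moreover, each $\cA(B)$ acts irreducibly on the GNS space of the restriction of $u$ to $B$. So (a) holds for all boxes, and the translations restrict to an $E_0$-semigroup on $\cA(O)$. This concludes the proof of our main result:

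\begin{thm}\label{mainthm}
Every spatial $d$-dimensional Arveson system has a dilation. For $d\ge4$, no other system has one.
\end{thm}

\section{Absorption}\label{absSEC}

Let $E$ be an ordinary Arveson system of order greater than $1/2$. We construct a system $S$ that absorbs it. This will be an infinite tensor product of copies of $E$, whose reference vectors factorize over finer and finer partitions. The partitions are random, so that no point of the time axis is distinguished.

In this section phases matter, and we measure distances by $\delta(x,y)=|1-\AB{x,y}|$. For unit vectors we have
\[
1-\AB{x,z}=(1-\AB{x,y})+(1-\AB{y,z})+\AB{x-y,y-z}.
\]
This shows that $\sqrt\delta$ is a metric. Also, $\delta$ is subadditive on tensor products. Fix $\beta\in(\frac12,1)$ below the order of $E$. By Lemma \ref{phases} in the appendix, there is a Borel section of unit vectors with
\[
\delta(v_{s+t},v_sv_t)\le C(s+t)^\beta\qquad\text{for all }s,t>0.
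\]
We write $v_I$ for $v_{|I|}$. Below, $C$ denotes various constants depending only on $v$.

We need an elementary fact about arcs. Join two unit vectors $x,y$ by a shortest great circle arc
\[
\gamma(\theta)=\cos(\theta\alpha)\,x+\sin(\theta\alpha)\,z\qquad(0\le\theta\le1),
\]
where $\AB{x,z}$ is purely imaginary. (Take $z=ix$ if $y=\pm x$.) For $N\ge3$ the number
\[
\zeta=\AB{\gamma(\theta),\gamma(\theta+1/N)}=\cos(\alpha/N)+\sin(\alpha/N)\AB{x,z}
\]
does not depend on $\theta$. Distinguishing the cases $\alpha\le\pi/2$ and $\alpha>\pi/2$, one checks that
\begin{equation}\label{arc}
\delta(x,\gamma(\theta))\le2\delta(x,y),\qquad
1-|\zeta|\le\frac{C\delta(x,y)}{N^2},\qquad
|\arg\zeta|\le\frac{C\delta(x,y)}N.
\end{equation}

Let $Z=(Z_k)_{k\ge0}$ be independent Poisson processes on $\R_+$ with intensities $2^k$. Let $\pi_k$ be the partition of $[0,t)$ by the points of $Z_0,\dots,Z_k$. For $I\in\pi_k$, let $n_I$ be the number of intervals of $\pi_{k+1}$ in $I$, and put $\ve_I=n_I^2|I|^\beta$. Let $\gamma_I$ be the arc from $v_I$ to the product of the $v_J$ with $J\in\pi_{k+1}$, $J\subset I$. The $\delta$-distance between its endpoints is at most $C\ve_I$.

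The length of the interval $I(x)\in\pi_k$ containing a given point $x$ is dominated by a sum of two exponential variables of rate $2^k$. Given $I$, the variable $n_I-1$ is Poisson with mean $2^{k+1}|I|$. Hence
\begin{equation}\label{moments}
\Ex\,\ve_{I(x)}^p\le C2^{-pk\beta}\quad(p=1,2),\qquad
\Ex\sum_{I\in\pi_k}\ve_I\le C(1+t)2^{k(1-\beta)}.
\end{equation}
(For the second bound, sum over left endpoints.)

Put $N_k=\lceil2^{k/2}\rceil+2$. Consider the ordered products
\[
\xi^{k,i}_t~=~\prod_{I\in\pi_k}\gamma_I(i/N_k)~\in~E_t\qquad(0\le i<N_k),
\]
and note that $i=N_k$ would give $\xi^{k+1,0}_t$. Enumerate them lexicographically as $\xi^1_t,\xi^2_t,\dots$, and define
\[
S_t~=~\int^\oplus\bigotimes_{n\ge1}\bigl(E_t,\xi^n_t(Z)\bigr)\,P_t(dZ).
\]
Here $P_t$ is the law of $Z$ on $[0,t)$, and the fibres are von Neumann's incomplete tensor products \cite{vN39}. Such a product contains $\bigotimes x_n$ whenever the $x_n$ are unit vectors with $\sum\delta(x_n,\xi^n_t)<\infty$.

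\begin{prop}
The formula $(\bigotimes x_n)(\bigotimes y_n)=\bigotimes x_ny_n$ turns $S$ into an Arveson system.
\end{prop}

\begin{proof}
We have $P_{s+t}=P_s\otimes P_t$. The vectors $\xi^{k,i}_{s+t}$ and $\xi^{k,i}_s\xi^{k,i}_t$ differ only on the interval $I(s)$, which is cut into two pieces $I',I''$. By \eqref{arc}, the corresponding factors of both vectors have $\delta$-distance at most $C\ve_{I(s)}$ from $v_{I(s)}$. Therefore
\begin{equation}\label{cutsum}
\Ex\sum_n\delta(\xi^n_{s+t},\xi^n_s\xi^n_t)~\le~C\sum_kN_k2^{-k\beta}~<~\infty.
\end{equation}
So the formula defines a unitary on almost every fibre, and it is plainly associative.

Choose a Borel orthonormal basis $(e^i_t)$ of $E$. The Borel structure of $S$ is generated by the sections
\[
f_t(Z)\,e^{i_1}_t\otimes\dots\otimes e^{i_n}_t\otimes\xi^{n+1}_t\otimes\xi^{n+2}_t\otimes\cdots,
\]
where $f_t(Z)$ is bounded, jointly Borel, and depends only on the points in $[0,t)$. The matrix elements of the multiplication between these sections are integrals of pointwise limits of Borel functions. So the multiplication is Borel.
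\end{proof}

\begin{prop}
$S$ is isomorphic to $E\otimes S$.
\end{prop}

\begin{proof}
Let $\zeta_I$ be the number $\zeta$ for the arc $\gamma_I$ and $N=N_k$. Then
\[
r_k:=\prod_{i<N_k}\AB{\xi^{k,i}_t,\xi^{k,i+1}_t}=\prod_{I\in\pi_k}\zeta_I^{N_k}=|r_k|e^{i\theta_k(t)},
\qquad\text{where}\quad\theta_k(t)=N_k\sum_{I\in\pi_k}\arg\zeta_I.
\]
By \eqref{arc} and \eqref{moments},
\[
\Ex\sum_k(1-|r_k|)~\le~C(1+t)\sum_k2^{k(1-\beta)}/N_k~<~\infty.
\]

The phases have to be centred. Each term of $\theta_k$ is bounded by $C\ve_I$. So $t\mapsto\Ex\,\theta_k(t)$ is locally bounded and additive up to an error $C2^{-k\beta}$. Consequently it lies within $C2^{-k\beta}$ of a linear function $c_kt$.

Adding a point at $x$ to one of $Z_0,\dots,Z_{k+1}$ changes $\theta_k(t)$ by at most $C\ve_{I(x)}$. The Poincar\'e inequality \cite[Theorem 18.7]{LP18} bounds the variance of a Poisson functional by the expected squared change, integrated against the intensity. By \eqref{moments}, the variance of $\theta_k(t)$ is thus at most $Ct\,2^{k(1-2\beta)}$. Since $\beta>1/2$, the series $\sum_k(\theta_k(t)-c_kt)$ converges almost surely. Altogether, almost surely,
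\begin{equation}\label{tail}
\prod_{l=k}^{k'-1}r_le^{-ic_lt}~\longrightarrow~1\qquad(k'>k\to\infty).
\end{equation}

Let $n_k$ be the position of $\xi^{k,0}_t$ in our enumeration. Define an isometry $W^k_t\colon S_t\to E_t\otimes S_t$ fibrewise, by inserting the vector $\xi^{k,0}_t$ after the $n_k$-th factor and multiplying by $e^{-i(c_0+\dots+c_{k-1})t}$. Let $x$ be a unit vector in a fibre whose factors beyond the $n_k$-th are the reference vectors. Then $\AB{W^k_tx,W^{k'}_tx}$ is the product in \eqref{tail}. So the $W^k_t$ converge strongly to an isometry $W_t$.

On each fibre, $W_t$ intertwines the operators that act on the first $n$ factors, for every $n$. These operators act irreducibly on both sides, so $W_t$ is unitary. Finally, $W^k_{s+t}(xy)$ and $(W^k_sx)(W^k_ty)$ differ only in the inserted factor. By \eqref{cutsum}, their difference tends to $0$. Hence $W$ is multiplicative, and it is Borel as a pointwise limit of Borel maps.
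\end{proof}

Together with Theorem \ref{orderthm}, this gives:

\begin{thm}\label{absthm}
Every Arveson system of order greater than $1/2$ is absorbed. No Arveson system of order less than $1/2$ is absorbed.
\end{thm}

\section{Examples}

Let $T$ be a symmetric operator on real $L^2(\R^d)$ with $\|T\|\le1/2$. For a box $B$, let $\gamma^B_T$ be the law of the centred Gaussian process $\xi(f)$, $f\in L^2(B)$, with covariance $\AB{f,(1+T)g}$. For every cut, a process on $B$ is the same thing as a pair of processes on $B'$ and $B''$.

By the Feldman--H\'ajek theorem \cite{Fel58,Haj58}, $\gamma^B_T$ and $\gamma^B_{T'}$ are equivalent if the compression of $T-T'$ to $L^2(B)$ is Hilbert--Schmidt. Their Hellinger affinity then differs from $1$ by at most a constant times the squared Hilbert--Schmidt norm.

Suppose that we are given laws $\mu_B$ such that $\mu_B\sim\mu_{B'}\otimes\mu_{B''}$ for every cut, and such that the translate of $\mu_B$ by $x$ is equivalent to $\mu_{B+x}$. Put $\cA(B)=\sB(L^2(\mu_B))$. Square roots of Radon--Nikodym derivatives provide the identifications in (a) and the translations. They are compatible by the chain rule.

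Measurability holds in all cases below, for the following reason. The algebra $\cA(B)$ is generated by the multiplications by the exponentials $e^{i\xi(f)}$, whose translates depend continuously on $x$, together with the projection $P$ onto the constants. Let $B+x\subset\tilde B$, and let $G_x=\tilde B\setminus(B+x)$. Let $D_x$ be the density, with respect to $\mu_{\tilde B}$, of the product of the marginal of $\mu_{\tilde B}$ on $G_x$ and the translate of $\mu_B$. The characteristic functional of this product is continuous in $x$. Hence $x\mapsto D_x\in L^1(\mu_{\tilde B})$ is weakly Borel, and so Borel. The translate of $P$ projects onto the closed span of the vectors $e^{i\xi(f\chi_{G_x})}\sqrt{D_x}$, so it is Borel too.

Now let $k\ge0$ be a radial function on $\R^d$, supported in $|z|\le1/4$ and bounded away from the origin, with
\[
\int k\le\tfrac12,\qquad\int k(z)^2|z|\,dz<\infty.
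\]
Let $T$ be convolution with $k$. For every cut of a bounded box, $\chi_{B'}T\chi_{B''}$ is Hilbert--Schmidt. So the laws $\gamma^B_T$ define a $d$-dimensional Arveson system $\cA_k$. We shall use
\[
k_\beta(z)=c\,|z|^{-(d+1-\beta)/2}\quad(0<\beta<1),
\qquad
k_*(z)=c\,|z|^{-d/2}\bigl(\log\tfrac1{|z|}\bigr)^{-1/2}
\]
on $|z|\le1/4$, with a small constant $c>0$.

\begin{prop}\label{gaussorder}
If $\int k^2=\infty$, then $\cA_k$ and its columns are of type III. The columns of $\cA_{k_\beta}$ have order $\beta$.
\end{prop}

\begin{proof}
Fix a bounded box $B$ and a probability law $\nu\ll\gamma^B_T$. Let $A,A'$ run through a sequence of pairs of disjoint subsets of $B$ with $\|\chi_AT\chi_{A'}\|_2\to\infty$. We claim that the total variation distance between the $\nu$-law of $(\xi|_A,\xi|_{A'})$ and the product of its marginals tends to $1$.

Choose finite orthonormal families $e_j\in L^2(A)$ and $e'_j\in L^2(A')$ such that the numbers $s_j=\AB{e_j,Te'_j}$ satisfy $V=\sum s_j^2\to\infty$. Put
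\[
Y(\xi,\xi')=\sum_js_j\,\xi(e_j)\,\xi'(e'_j).
\]
Under $\gamma^B_T$, the variable $Y(\xi,\xi)$ has mean $V$. For an independent copy $\xi'$, the variable $Y(\xi,\xi')$ has mean $0$. Both have variance $O(V)$. So the probability of $Y>V/2$ tends to $1$ in the first case and to $0$ in the second. By absolute continuity the same holds for $\nu$ and $\nu\otimes\nu$. This proves the claim.

A unit of a column gives a law $\nu\ll\gamma^B_T$ on $B=[0,1)\times Q$ under which disjoint time intervals are independent. Divide $[0,1)$ into cells of length $\ell$, and let $A$ and $A'$ consist of the even and the odd cells, multiplied by $Q$. As $\ell\to0$, the function $\chi_A\otimes\chi_{A'}$ tends weak$^*$ to $\frac14\chi_B\otimes\chi_B$. So $\int k^2=\infty$ implies $\|\chi_AT\chi_{A'}\|_2\to\infty$, and the claim gives a contradiction.

Now let $k=k_\beta$. For the cut of $[0,s+t)\times Q$ at $s$, we have
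\[
\|\chi_{B'}T\chi_{B''}\|_2^2~\le~C\int_{|z_1|\le s+t}|z_1|\,k(z)^2\,dz~\le~C(s+t)^\beta.
\]
So the constant functions form an approximate unit of order $\beta$.

Suppose that $v$ is an approximate unit of order $\beta'\in(\beta,1)$. Let $\ve>0$ be small. Fix $s$ such that the restriction of $v_s$ to $[0,L)$ lies within $\ve$ of $v_L$ for every $L<s$. For $n=2^j$, repeated halving gives
\[
\Delta(v_{n\ell},v_\ell^{\,n})~\le~\sum_{i=1}^j\bigl(2^{j-i}C(2^i\ell)^{\beta'}\bigr)^{1/2}~\le~C'(n\ell^{\beta'})^{1/2}.
\]
Let $\ell\to0$, and take the largest such $n$ for which the right-hand side is at most $\ve$. Then $n$ is comparable to $\ell^{-\beta'}$, and $n\ell\to0$.

On $[0,n\ell)\times Q$, the law $\nu$ defined by $v_s$ lies within $2\ve$ of a product over the $n$ cells. So, for the even and the odd cells, the distance in the claim is at most $6\ve$. But each pair of neighbouring cells contributes at least a constant times $\ell^\beta$ to $\|\chi_AT\chi_{A'}\|_2^2$, and $n\ell^\beta\to\infty$. This contradicts the claim.
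\end{proof}

To construct dilations, we switch off the short range part of $k$ far from a point $y$, and then integrate over $y$. The variable $y$ takes over the role of the grid position in \cite{Ske06}.

\begin{prop}\label{gaussdil}
Let $f(z,u)\in[0,1]$ be Borel, even in $z$ and Lipschitz in $u$, with $f(z,u)=0$ for $|u|\ge R(z)$. Let $G(z)$ be the supremum, over the hyperplanes perpendicular to an axis, of the integral of $|\nabla_uf(z,\cdot)|^2$ over the hyperplane. Suppose that on every bounded set of $u$ we have $f=1$ for all small $z$, and that
\begin{equation}\label{costs}
\int k(z)^2|z|R(z)^{d-1}\,dz<\infty,\qquad\int k(z)^2G(z)\,dz<\infty.
\end{equation}
Then $\cA_k$ has a dilation.
\end{prop}

\begin{proof}
For $y\in\R^d$, let $T^y$ be the operator with kernel
\[
k(p-q)\,f\bigl(p-q,\tfrac{p+q}2-y\bigr).
\]
It is symmetric and has norm at most $1/2$. Call a box in $O$ \hl{thin} if at least one of its sides is bounded, and \hl{thick} otherwise. We compute Hilbert--Schmidt norms in the variables $z=p-q$ and $u=(p+q)/2$.

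For bounded $B$, the compression of $T-T^0$ has a bounded kernel, so $\gamma^B_T\sim\gamma^B_{T^0}$. The first condition in \eqref{costs} gives $\gamma^B_{T^y}\sim\gamma^{B'}_{T^y}\otimes\gamma^{B''}_{T^y}$ for every cut of every box. If $B$ is thin with a side of length $\ell$, then
\[
\int_B|f(z,u-y)-f(z,u)|^2\,du~\le~|y|^2\ell\,G(z).
\]
So the second condition gives $\gamma^B_{T^y}\sim\gamma^B_{T^0}$ for all thin $B$ and all $y$.

Put $\mu_B=\gamma^B_T$ for bounded $B$, and $\mu_B=\gamma^B_{T^0}$ for the other thin boxes. For thick $B$, let $\mu_B$ be the law $g(y)\,dy\,\gamma^B_{T^y}(d\xi)$ of the pair $(y,\xi)$, where $g$ is a strictly positive probability density.

A cut of a thick box produces one thin and one thick box, and we assign $y$ to the thick one. The equivalence $\mu_B\sim\mu_{B'}\otimes\mu_{B''}$ holds for each fixed $y$, hence also jointly. Let the translation by $x$ send $y$ to $y+x$. It carries $\gamma^B_{T^y}$ to $\gamma^{B+x}_{T^{y+x}}$, and so it carries $\mu_B$ to a law equivalent to $\mu_{B+x}$. The algebras $\sB(L^2(\mu_B))$ therefore form a dilation. The measurability argument above applies with $B=\tilde B=O$, once the characters of $y$ are included among the exponentials.
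\end{proof}

For $d=1$ we may take $f=1$, since thin boxes are bounded. So the $\cA_{k_\beta}$ come from ordinary type III Arveson systems, and these realize every order in $(0,1)$.

For $d=2$, let $f=1$ for $|u|\le|z|^{-1/2}$ and $f=0$ for $|u|\ge2|z|^{-1/2}$, and interpolate linearly in $|u|$. Both integrals in \eqref{costs} are at most a constant times $\int k^2|z|^{1/2}$. For $k=k_\beta$, this is finite if $\beta>1/2$.

For $d=3$, put $L=|z|^{-1/8}$. Let $f=1$ for $|u|\le L$ and $f=0$ for $|u|\ge L^2$, and interpolate linearly in $\log|u|$. Then $|z|R^2=|z|^{1/2}$ and $G\le2\pi/\log L$. So \eqref{costs} holds for $k=k_*$, while $\int k_*^2=\infty$. The columns of $\cA_{k_*}$ have order exactly $1$, by Theorem \ref{orderthm}, Lemma \ref{sew} and Proposition \ref{gaussorder}.

Combining these examples with Theorem \ref{orderthm}, we obtain:

\begin{thm}\label{exthm}
The systems $\cA_{k_\beta}$ and $\cA_{k_*}$ are of type III, and the columns of $\cA_{k_\beta}$ have order $\beta$.
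\begin{enumerate}
\item For $d=2$, the system $\cA_{k_\beta}$ has a dilation if $\beta>1/2$, and has none if $\beta<1/2$.
\item For $d\ge3$, no $\cA_{k_\beta}$ has a dilation.
\item For $d=3$, the system $\cA_{k_*}$ has a dilation, and its columns have order $1$.
\end{enumerate}
In particular, the fundamental theorem fails in every dimension $d\ge2$, and the restriction $d\ge4$ in Theorem \ref{mainthm} cannot be relaxed.
\end{thm}

\begin{rem}
For $d=2,3$ we have proved a necessary condition with the sharp exponent, but not a characterization. We do not know whether every planar system whose columns in both directions have order greater than $1/2$ has a dilation. Theorem \ref{absthm} leaves open which systems of order exactly $1/2$ are absorbed.
\end{rem}

\section*{Appendix}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

\begin{lem}\label{phases}
Suppose that an ordinary Arveson system has an approximate unit of order $\beta\in(0,1)$. Then it has a Borel section of unit vectors with $|1-\AB{v_{s+t},v_sv_t}|\le C(s+t)^\beta$ for all $s,t>0$.
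\end{lem}

\begin{proof}
Only small $s+t$ matter. For $2^{-k-1}<t\le2^{-k}$, the restriction of $v_{2^{-k}}$ to $\sB(E_t)$ lies within $O(t^{\beta/2})$ of $v_t$. We replace $v_t$ by the top eigenvector of this restriction. This preserves \eqref{order} and makes $t\mapsto P_{v_t}$ Borel. For $t<s$, the restriction of $v_s$ lies within $O(s^{\beta/2})$ of $v_t$. So Lemma \ref{germ} shows that $\Delta(v_t,\Omega_t)\to0$.

By the fundamental theorem we may write $K=E_t\otimes K$, with $\vt_t(a)=1\otimes a$. Fix a unit vector $e\in K$, and define a Borel section $x$ by $\vt_t(P_e)e=x_te$. Then $\|x_te-e\|\to0$. It follows that $\|x_{s+t}-x_sx_t\|\to0$ and $|\AB{x_t,\Omega_t}|\to1$. Fix the phase of $v_t$ by requiring $\AB{x_t,v_t}>0$. Then $v$ is Borel, and $z(s,t)=\AB{v_{s+t},v_sv_t}\to1$.

Put $\vp=\arg z$ for small $s+t$, and $\vp=0$ otherwise. For unit vectors we have $|\AB{a,c}-\AB{a,b}\AB{b,c}|\le\Delta(a,b)\Delta(b,c)$. Computing $\AB{v_{r+s+t},v_rv_sv_t}$ in two ways, we obtain
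\[
\vp(r+s,t)+\vp(r,s)-\vp(r,s+t)-\vp(s,t)~=~O\bigl((r+s+t)^\beta\bigr).
\]
The bounded function $\psi(t)=\sum_{k\ge0}2^{-k-1}\vp(2^kt,2^kt)$ satisfies $2\psi(t)-\psi(2t)=\vp(t,t)$. Replace $v_t$ by $e^{-i\psi(t)}v_t$, and $\vp(s,t)$ by $\vp(s,t)-\psi(s)-\psi(t)+\psi(s+t)$. The new $\vp$ is still bounded and satisfies the same relation, and now $\vp(t,t)=0$.

Write $\equiv$ for equality up to $O((s+t)^\beta)$. By the relation above, $c(s,t)=\vp(s,t)-\vp(t,s)$ is approximately additive in each variable, so $c(2s,2t)\equiv4c(s,t)$. As $c$ is bounded, iteration gives $c\equiv0$. Next, compare the sums $s+s+t+t$ and $s+t+s+t$, bracketed first in pairs and then starting with the two middle terms. This gives
\[
\vp(2s,2t)~\equiv~2\vp(s,t)+c(s,t)~\equiv~2\vp(s,t).
\]
As $\vp$ is bounded and $\beta<1$, iteration gives $\vp\equiv0$. Since $|z|\equiv1$ by \eqref{order}, the proof is complete.
\end{proof}

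\begin{thebibliography}{Arv89a}
\small
\bibitem[AW66]{AW66} H.~Araki and E.~J.~Woods, \emph{Complete Boolean algebras of type I factors}, Publ. Res. Inst. Math. Sci. \textbf{2} (1966).
\bibitem[Arv89]{Arv89} W.~Arveson, \emph{Continuous analogues of Fock space}, Mem. Amer. Math. Soc., no.~409 (1989).
\bibitem[Arv89a]{Arv89a} W.~Arveson, \emph{An addition formula for the index of semigroups of endomorphisms of $\sB(H)$}, Pacific J. Math. \textbf{137} (1989).
\bibitem[Arv90]{Arv90} W.~Arveson, \emph{Continuous analogues of Fock space IV: essential states}, Acta Math. \textbf{164} (1990).
\bibitem[Arv06]{Arv06} W.~Arveson, \emph{On the existence of $E_0$-semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{9} (2006).
\bibitem[vDH03]{vDH03} W.~van Dam and P.~Hayden, \emph{Universal entanglement transformations without communication}, Phys. Rev. A \textbf{67} (2003).
\bibitem[Fel58]{Fel58} J.~Feldman, \emph{Equivalence and perpendicularity of Gaussian processes}, Pacific J. Math. \textbf{8} (1958).
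\bibitem[FLP06]{FLP06} D.~Feyel and A.~de La Pradelle, \emph{Curvilinear integrals along enriched paths}, Electron. J. Probab. \textbf{11} (2006).
\bibitem[H\'aj58]{Haj58} J.~H\'ajek, \emph{On a property of normal distributions of any stochastic process}, Czechoslovak Math. J. \textbf{8} (1958).
\bibitem[HM13]{HM13} A.~W.~Harrow and A.~Montanaro, \emph{Testing product states, quantum Merlin--Arthur games and tensor optimization}, J. ACM \textbf{60} (2013).
\bibitem[HP57]{HP57} E.~Hille and R.~S.~Phillips, \emph{Functional analysis and semi-groups}, Amer. Math. Soc., 1957.
\bibitem[IS08]{IS08} M.~Izumi and R.~Srinivasan, \emph{Generalized CCR flows}, Comm. Math. Phys. \textbf{281} (2008).
\bibitem[LP18]{LP18} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.
\bibitem[L\^e20]{Le20} K.~L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. \textbf{25} (2020).
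\bibitem[Lie09]{Lie09} V.~Liebscher, \emph{Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces}, Mem. Amer. Math. Soc., no.~930 (2009).
\bibitem[MW66]{MW66} N.~D.~Mermin and H.~Wagner, \emph{Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models}, Phys. Rev. Lett. \textbf{17} (1966).
\bibitem[MS18]{MS18} S.~P.~Murugan and S.~Sundar, \emph{On the existence of $E_0$-semigroups -- the multiparameter case}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{21} (2018).
\bibitem[vN39]{vN39} J.~von Neumann, \emph{On infinite direct products}, Compositio Math. \textbf{6} (1939).
\bibitem[Ske06]{Ske06} M.~Skeide, \emph{A simple proof of the fundamental theorem about Arveson systems}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{9} (2006).
\bibitem[Ske16]{Ske16} M.~Skeide, \emph{Classification of $E_0$-semigroups by product systems}, Mem. Amer. Math. Soc., no.~1137 (2016).
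\bibitem[SW22]{SW22} M.~Soleimanifar and J.~Wright, \emph{Testing matrix product states}, Proc. SODA 2022, arXiv:2201.01824.
\bibitem[Tsi03]{Tsi03} B.~Tsirelson, \emph{Non-isomorphic product systems}, Advances in quantum dynamics, Contemp. Math. \textbf{335} (2003).
\end{thebibliography}

\end{document}
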